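\documentclass[3p,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\sech{\operatorname{sech}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cQ{\mathcal Q}

\begin{document}
\begin{frontmatter}

\title{Sharp stability criterion and control of ultrashort dark and bright similaritons in inhomogeneous optical waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which of the exact bright and dark similaritons of the generalized higher-order nonlinear Schr\"odinger equation withstand perturbations, for any tapering profile and without assuming integrability. Bright similaritons are always stable. For dark similaritons we derive a necessary and sufficient condition for spectral stability, and prove nonlinear instability whenever it fails. A nonlocal conserved quantity gives nonlinear stability away from borderline cases. Stable dark similaritons exist if the ratio of the self-frequency shift and self-steepening coefficients lies strictly between $-3/2$ and $-1/6$. Outside the closure of this interval all of them are unstable.
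\end{abstract}

\end{frontmatter}

\section{Introduction}
A similariton is an optical wave that keeps its profile while gain and inhomogeneity rescale it. Such waves are of interest in fiber amplifiers and graded-index waveguides \cite{krug,pono}, where they allow the output of a device to be set by its design. Femtosecond pulses also feel third-order dispersion, self-steepening and self-frequency shift, and obey the higher-order nonlinear Schr\"odinger equation (HNLSE) \cite{kodama}. This equation is integrable only in special cases, such as those of Hirota \cite{hirota} and Sasa and Satsuma \cite{ss}, but it has exact sech and tanh solitons for general coefficients \cite{potasek,palacios}.

Kaur et al. \cite{kaur} carried these solitons, along with the Hirota rogue waves, over to a tapered $\mathcal{PT}$-symmetric waveguide described by
\be\label{vc}
iU_z+a_1(z)U_{xx}+a_2|U|^2U+i\left[a_3(z)U_{xxx}+a_4(|U|^2U)_x+a_5U(|U|^2)_x\right]+[V(z)-iG(z)]U=0 .
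\ee
All coefficients are real. Here $a_1,a_3$ are the second- and third-order dispersions, and $a_2,a_4,a_5$ measure the Kerr effect, self-steepening and self-frequency shift. The functions $V$ and $G$ give the taper and the gain. It was shown in \cite{kaur} that the taper tunes the intensity of the similaritons. Such control is useful only if the wave tolerates an imperfect input, and the evidence given there on this point is a simulation of a bright pulse.

For constant coefficients, Yang \cite{yang} found the bright soliton to be stable near the integrable limit, using perturbation theory. Pelinovsky and Yang \cite{py} analysed its linearization and discussed its dynamics through conserved quantities. The dark soliton is harder, because it is a saddle point of the energy. For second-order equations, nonlinear stability is proved with the conserved momentum \cite{bgss,gs,lq} or with integrability \cite{gp}. Recent results on third-order waves with a background concern the integrable Hirota equation \cite{ling}, and the theory of the modified KdV kink \cite{mv} covers real perturbations. The general HNLSE is not integrable and does not conserve momentum, and we know of no earlier stability criterion for its dark soliton.

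In this paper we obtain such a criterion for all values of the coefficients. A similarity transformation leaves two parameters: $\nu=-4a_5/(3a_4+2a_5)$, and a number $\mu$ proportional to the width of the similariton. We show that the dark similariton is spectrally stable if and only if two conditions hold. First, $\nu>\mu^2$ or $\nu=4n^2$ for a positive integer $n$. Second, an explicit integral $K(\mu,\nu)$ is nonpositive. In every other case it is nonlinearly unstable. For $\nu>\mu^2$ we construct a conserved quantity that replaces the momentum, and prove that $K<0$ gives nonlinear stability, uniformly in the taper. The resulting rules for choosing the waveguide and the pulse are given in Section 4.

\section{Similarity transformation for arbitrary tapering profile}
Let $A(z)>0$ be any smooth amplitude function, and let
\[
a_1=b_1A^2,\qquad a_3=b_3A^2,\qquad G=A_z/A,\qquad Z(z)=\int_{z_0}^zA^2\,dz,\qquad b_3\ne0 .
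\]
We leave $V(z)$ free, since it only contributes a phase. This class contains the waveguides of \cite{kaur}, whose $b_1+3b_3\gamma$ is our $b_1$, and $\mathcal{PT}$ symmetry is not required. Assume $q=(3a_4+2a_5)/(3b_3)\neq0$, and let $\omega$ solve $2(a_4+a_5)\omega=a_2-qb_1$. If $a_4+a_5=0$, this is the Hirota condition and $\omega$ is arbitrary. For a free wave parameter $\beta$ put
\[
B=b_1+3b_3\omega,\qquad p=(\beta-2b_1\omega-3b_3\omega^2)/b_3,\qquad k_0=-pB-b_1\omega^2-b_3\omega^3 .
\]
The substitution $U=A\,\Phi(x+\beta Z,Z)\exp i(k_0Z-\omega x+\int V dz)$ turns Eq.~(\ref{vc}) into
\[
\Phi_Z=-(b_3\partial_x-iB)(\Phi_{xx}+p\Phi+q|\Phi|^2\Phi)+\tfrac23ia_5\Phi\im(\bar\Phi\Phi_x).
\]
Take $\ell=\sqrt{p/2}$ in the dark case $p>0>q$, and $\ell=\sqrt{-p}$ in the bright case $p<0<q$. With $\Phi=\ell\sqrt{2/|q|}\,u(\chi,t)$, $\chi=\ell(x+\beta Z)$ and $t=b_3\ell^3Z$, we obtain
\be\label{nf}
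u_t=W'-i\mu W\pm i\nu ju,\qquad j=\im(\bar uu'),\qquad \mu=\frac{B}{b_3\ell},\qquad \nu=-\frac{4a_5}{3a_4+2a_5}.
\ee
Primes denote $\partial_\chi$, the upper sign is the dark case, and $W$ is the gradient of an energy $E$:
\begin{align*}
\text{dark:}&\quad W=-u''-2(1-|u|^2)u, & E&=\tfrac12\int\left[|u'|^2+(1-|u|^2)^2\right],\\
\text{bright:}&\quad W=-u''+u-2|u|^2u, & E&=\tfrac12\int\left[|u'|^2+|u|^2-|u|^4\right].
\end{align*}
The similaritons of \cite{kaur} are the solutions $u_s=\tanh\chi$ and $u_s=\sech\chi$ of $W=0$. Neither $A$ nor $V$ appears in Eq.~(\ref{nf}), so an estimate valid for all $t$ holds in every taper with the same constants. The symmetry $u\to-\bar u(-\chi,-t)$ makes the sign of $b_3$ immaterial.

We write $\|\cdot\|$ for the $L^2$ norm and $\langle f,g\rangle=\re\int f\bar g$. Inputs are smooth, that is, $u(0)-u_s\in H^\infty=\bigcap_nH^n$. Since $j'=-\im(\bar uW)$, we have $dE/dt=\mp\nu\int jj'=0$. In the bright case the power $\|u\|^2$ is also conserved. Both laws are known for localized fields \cite{laurey,yang}.

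The solutions exist for all $t$. To see this, write Eq.~(\ref{nf}) with real constants $g_n$ as
\[
u_t=-u'''+i\mu u''+(g_0+g_1|u|^2)u'+g_2u^2\bar u'+i(g_3+g_4|u|^2)u .
\]
The dispersive part is skew-adjoint, and the real $2\times2$ matrix multiplying $u'$ is symmetric. The standard energy method \cite{kato} thus gives a unique solution in $u_s+H^\infty$, which continues while $u$ and $u'$ stay bounded. The conservation laws bound $\sup|u|$ and $\|u'\|$, and hence $\int|u'|^6\le C\|u''\|^2$. Put $I_1=\int(|u|^2)'|u''|^2$ and $I_2=\re\int(u^2)'(\bar u'')^2$. Integration by parts gives, up to terms $O(1+\|u''\|^2)$,
\[
\frac{d}{dt}\|u''\|^2\simeq(4g_1+2g_2)I_1+(g_1+3g_2)I_2,\qquad
\frac{d}{dt}\int|uu'|^2\simeq-3I_1,\qquad
\frac{d}{dt}\re\int(u\bar u')^2\simeq-3I_2 .
\]
The last two integrals are bounded. Adding multiples of them to $\|u''\|^2$ cancels $I_1$ and $I_2$, as in the modified energy method \cite{kwon}. Gronwall's inequality then bounds $\|u''\|$, and so $\sup|u'|$, on finite intervals.

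\section{Stability of self-similar solutions}
\subsection{Bright similaritons}
Let $d_B(u)=\inf_{\alpha,y}\|e^{-i\alpha}u(\cdot+y)-\sech\|_{H^1}$. Weinstein's coercivity estimate \cite{weinstein} provides an absolute constant $C$ such that, for small $d_B(u)$,
\[
d_B(u)^2\le C\,[E(u)-E(\sech)]+C^2(\|u\|^2-2)^2 .
\]
The right side is conserved. It is $O(d_B^2)$, because $\sech$ is a critical point of $E$. By continuity in $t$, \emph{every bright similariton is stable}: if $d_B(u(0))$ is small, then $\sup_td_B(u(t))\le C'd_B(u(0))$, with constants independent of the coefficients and the taper. This is a direct combination of known facts. The rest of the section concerns the dark case.

\subsection{Dark similaritons and their growing modes}
Write $T=\tanh\chi$, $s=\sech^2\chi$ and $u=T+v$ with $v=v_1+iv_2$. Following \cite{gs}, we measure the perturbation by
\[
d(u)^2=\int\left[|v'|^2+\eta^2+s|v|^2\right],\qquad \eta=|u|^2-T^2,\qquad \dist(u)=\inf_{\alpha,y}d\big(e^{-i\alpha}u(\cdot+y)\big).
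\]
The linearization of Eq.~(\ref{nf}) is $v_t=\cM v$, where
\be\label{lin}
\cM v=w'-i\mu w+i\nu Tm,\qquad w=w_1+iw_2=Lv,\qquad m=Tv_2'-sv_2,
\ee
and $Lv=-v''+(4-6s)v_1-2isv_2$. Note that $m'=-Tw_2$. For two perturbations $v,\tilde v$ this gives
\be\label{skew}
\langle\cM v,L\tilde v\rangle=\langle w'-i\mu w,\tilde w\rangle-\nu\int m\tilde m'=-\langle Lv,\cM\tilde v\rangle .
\ee

Spectral stability means that $\cM$, acting on complex pairs $(v_1,v_2)\in L^2$, has purely imaginary spectrum. Far from the dip, plane waves $e^{i(\lambda\chi+\varpi t)}$ satisfy
\be\label{disp}
(\varpi-\lambda^3-4\lambda)(\varpi-\lambda^3-\nu\lambda)=\mu^2\lambda^2(\lambda^2+4),
\ee
whose roots $\varpi$ are real. The remaining terms of $\cM$ have lower order and decaying coefficients. Hence $\sigma-\cM:H^3\to L^2$ is Fredholm of index zero for $\re\sigma\ne0$, and only eigenvalues matter.

Let $\cH$ be the real Hilbert space with norm $\|v\|_\cH^2=\int(|v'|^2+4v_1^2+sv_2^2)$. The space $C_c^\infty$ is dense in it, and $\cM:\cH\to H^{-2}$ is bounded. The quadratic form of $L$ is
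\be\label{Q}
\cQ(v)=\|v\|_\cH^2-\int s\,(6v_1^2+3v_2^2),
\ee
and the last integral is weakly continuous. The kernel of $\cQ$ is $\cH_0=\operatorname{span}\{s,iT\}$, on which $\cM$ vanishes. If $v_2(0)=0$, then $\cQ(v)=\int(v_1'+2Tv_1)^2+\int m^2/T^2\geq0$. On the other hand $\cQ(i)=-4$. Thus $\cQ$ has exactly one negative direction, and
\be\label{one}
\text{a subspace on which $\cQ\le0$ has dimension at most one modulo $\cH_0$.}
\ee
Let $\cH_\pm$ be the subspaces with $v(-\chi)=\mp\bar v(\chi)$. The operator $L$ preserves these parities and $\cM$ exchanges them. The form $\cQ$ is nondegenerate on $\cH_+$. On $\cH_-$ it is nonnegative, and coercive modulo $\cH_0$.

We call a nonzero $v\in\cH_+$ a \emph{neutral mode} if $\cM v=cs$ for a real constant $c$, possibly zero. This equation gives $v'''-i\mu v''\in L^2$, so $v'\in H^2$ and $w,m\in H^1$.

Suppose first that some neutral mode $v$ has $\cQ(v)\le0$, and let $\cM f=\sigma f$ with $\re\sigma\ne0$. By Eq.~(\ref{skew}), the bilinear form $\cQ$ vanishes on the pairs $(f,f)$, $(f,\bar f)$ and $(f,v)$. By (\ref{one}), the real and imaginary parts of the complex pair $f$ lie in $\mathbb Rv+\cH_0$. Then $\cM^2f=0$, so $f=0$.

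Suppose next that there is no such mode. Adapting the classical variational approach to instability \cite{vk,grillakis}, consider
\[
\sigma^2=\inf\{\cQ(\cM v):\ v\in\cH_+,\ \cM v\in\cH_-,\ \cQ(v)=-1\}\ge0 .
\]
The set is nonempty by density of $C_c^\infty$. If $v_n$ is bounded in $\cH_+$ and $\cQ(\cM v_n)$ is bounded, then $\cM v_n$ is bounded in $\cH$. Indeed, coercivity controls it modulo $\cH_0$, and the $H^{-2}$ bound controls the finite-dimensional remainder. Moreover, $\cQ(\cM v)=0$ implies $\cM v=cs$, because $iT\notin H^{-2}$.

Take a minimizing sequence $v_n$, passing to subsequences as needed. If it were unbounded, Eq.~(\ref{Q}) would give $v_n/\|v_n\|_\cH$ a nonzero weak limit $v$ with $\cQ(v)\le0$ and $\cQ(\cM v)=0$. This is an excluded neutral mode. So $v_n$ has a weak limit $v$ with $\cQ(v)\le-1$ and $\cQ(\cM v)\le\sigma^2$. For the same reason $\sigma>0$, and scaling shows that $v$ is a minimizer.

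The nonnegative form $\cQ(\cM\,\cdot)+\sigma^2\cQ(\cdot)$ therefore vanishes at $v$. Varying $v$ by test functions and using Eq.~(\ref{skew}), we get $L(\cM^2v-\sigma^2v)=0$ in distributions. The solutions of $L\phi=0$ with the parity of $\cH_+$ are spanned by an exponentially growing function and $i(\chi T-1)$. Local averages of an element of $H^{-2}+\cH$ are $o(|\chi|)$, so $\cM^2v=\sigma^2v$. Hence $f=\sigma v+\cM v$ satisfies $\cM f=\sigma f$, and $f\ne0$ by parity. Since $f\in H^{-2}$ and $f'\in L^2$, we have $f\in H^1$, and the equation gives $f\in H^\infty$.

There is no second positive eigenvalue. Otherwise $\cQ$ would vanish on the span of the two eigenfunctions, a nontrivial combination of them would lie in $\cH_0$, and applying $\cM$ would make them proportional. We have shown that \emph{the dark similariton is spectrally stable if and only if there is a neutral mode with $\cQ\le0$; otherwise $\cM$ has exactly one positive eigenvalue.}

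\subsection{Exact neutral modes}
A neutral mode gives a nonzero solution of
\be\label{ode}
w'-i\mu w+i\nu Tm=cs,\qquad m'=-Tw_2,
\ee
that tends to zero at infinity, with $w_1$ odd and $w_2,m$ even. Conversely, take such a solution with exponential decay. Nondegeneracy of $\cQ$ gives a unique $v\in\cH_+$ with $Lv=w$. The functions $Tv_2'-sv_2$ and $m$ lie in $L^2$ and have the same derivative, so they coincide and $v$ is a neutral mode. The function $h=v_1'+2Tv_1$ satisfies $(sh)'=-sw_1$, and differentiation gives $[m(v_2'+Tv_2)]'=m^2-2mw_2-v_2w_2$. Therefore $\cQ(v)$ equals
\be\label{K}
K=\int_{-\infty}^{\infty}\left(h^2+m^2-2mw_2\right)d\chi,\qquad h=\cosh^2\chi\int_\chi^\infty sw_1 .
\ee

Let first $\nu\le\mu^2$. The coefficients of Eq.~(\ref{ode}) converge exponentially as $\chi\to\infty$, and the limiting exponents are $0$ and $\pm i\sqrt{\mu^2-\nu}$. So for $c=0$ no nonzero solution tends to zero, and for each $c$ there is at most one that does. If $\mu=0$, then $w_1'=cs$ forces $c=0$, and there is no neutral mode. If $\mu\ne0$, substitution shows that the decaying solution on $\chi>0$ is
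\be\label{series}
m=\sum_{n\ge1}m_ns^n,\qquad w_2=\sum_{n\ge1}2nm_ns^n,\qquad w_1=\frac T\mu\sum_{n\ge1}(\nu-4n^2)m_ns^n,
\ee
\[
m_1=\frac{\mu c}{2(4+\mu^2-\nu)},\qquad m_{n+1}=\frac{(2n+1)(4n^2-\nu)}{(2n+2)\,[4(n+1)^2+\mu^2-\nu]}\,m_n .
\]
For $\nu=4n^2$ the series terminate and give a neutral mode. Otherwise consecutive coefficients in the last sum have ratio $1-1/(2n)+O(n^{-2})$, so they behave as a nonzero multiple of $n^{-1/2}$. As $\chi\to0^+$, the sum then behaves as a nonzero multiple of $(1-s)^{-1/2}=1/T$. Thus $w_1(0^+)\neq0$, which is impossible for a continuous odd function, and there is no neutral mode.

Let now $\nu>\mu^2$, and put $N=\sqrt\nu/2$ and $\kappa=2k=\sqrt{\nu-\mu^2}$. Consider the Zakharov--Shabat equation
\be\label{zs}
\psi'=\tfrac i2\mu\psi+Nu\bar\psi
\ee
with $u=T$. For any two solutions $\psi_1,\psi_2$, the pair $(w,m)=(2iN\psi_1\psi_2,-\re\psi_1\bar\psi_2)$ solves Eq.~(\ref{ode}) with $c=0$. The pair $(T,\mu/\nu)$ solves it with $c=1$. By the recurrence relations of the Legendre (Ferrers) functions \cite{dlmf}, the solutions of Eq.~(\ref{zs}) that decay at $\pm\infty$ are
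\be\label{jost}
\psi_+(\chi)=\frac{\mu}{2(N+k)}P_{N-1}^{-k}(T)+iP_N^{-k}(T),\qquad \psi_-(\chi)=\bar\psi_+(-\chi).
\ee
Their Wronskian $\Omega=\im\psi_+\bar\psi_-$ is constant. If $\Omega=0$, both decay at both ends. Otherwise, as $\chi\to+\infty$, they are asymptotic to real multiples of $e^{\mp k\chi}(\mp\kappa+i\mu)^{1/2}$. In both cases $\psi_+\psi_-\to i\sqrt\nu\,\Omega/\kappa$ and $\re\psi_+\bar\psi_-\to\mu\Omega/\kappa$ exponentially. Hence
\be\label{mode}
w=2iN\psi_+\psi_-+\frac{\nu\Omega}{\kappa}T,\qquad m=-\re\psi_+\bar\psi_-+\frac{\mu\Omega}{\kappa}
\ee
decays exponentially, has the required parity and has $w(0)\neq0$. It defines a neutral mode $v_*$.

This mode is unique up to a factor. Indeed, subtracting $c(T,\mu/\nu)$ maps neutral modes injectively to bounded homogeneous solutions with $w_1(0)=0$. The homogeneous solutions with $w_1(0)=0$ form a plane. It contains those built from $\psi_1=\psi_2$ with initial value $1$ or $i$, and at least one of these is unbounded.

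In summary, \emph{a neutral mode exists exactly when $\nu>\mu^2$ or $\nu=4n^2$ with $n\ge1$, and it is unique up to a factor.} The sign of $K(\mu,\nu)$ is therefore well defined.

\subsection{Nonlinear instability}
Let $\cM f=\sigma f$ with $\sigma>0$. We use Grenier's scheme \cite{grenier}. Put $\zeta=\epsilon e^{\sigma t}$ and $v_a=\sum_{n=1}^{n_0}\zeta^nf_n$ with $f_1=f$. The nonlinear terms are polynomial in $v,v'$ and their conjugates. Order $\zeta^n$ of Eq.~(\ref{nf}) thus equates $(n\sigma-\cM)f_n$ to an $H^\infty$ function built from $f_1,\dots,f_{n-1}$. Since $n\sigma$ is not an eigenvalue for $n\geq2$, there is a solution $f_n\in H^\infty$. The residual is $O(\zeta^{n_0+1})$.

Let $u=T+v_a+e$ be the exact solution with $e(0)=0$. While $\|v_a\|_{H^3}\le1$ and $\|e\|_{H^2}\le1$, the symmetric structure noted in Section 2 gives
\[
\frac{d}{dt}\|e\|_{H^2}\le C_0\|e\|_{H^2}+C(n_0)\,\zeta^{n_0+1},
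\]
with $C_0$ independent of $n_0$. Choose $(n_0+1)\sigma>C_0$. Gronwall's inequality yields $u=T+\zeta f+O(\zeta^2)$ in $H^2$ for $\zeta\le\delta$, where $\delta>0$ is independent of $\epsilon$.

Now $\dist(u)$ is at least the $L^2$ distance from $u'$ to the surface $\{e^{i\alpha}s(\cdot-y)\}$. Its tangent plane at $s$ is spanned by $is$ and $s'$. If $f'$ lay in this plane, then $f\in L^2$ would be a multiple of $s$, contradicting $\cM f\ne0$. After reducing $\delta$, \emph{inputs of size $O(\epsilon)$ therefore satisfy}
\be\label{growth}
\dist(u(t))\ge c_0\,\epsilon\,e^{\sigma t},\qquad 0\le t\le\sigma^{-1}\ln(\delta/\epsilon),
\ee
with $c_0>0$ independent of $\epsilon$.

\subsection{Nonlocal conserved quantity}
Let $\nu>\mu^2$. Although Eq.~(\ref{nf}) is in general not integrable, it is compatible with Eq.~(\ref{zs}) at the single spectral value $\mu/2$. A relation of this kind underlies the Hasimoto transform of third-order curve flows \cite{onodera}. We use it to build a renormalized Wronskian, in the spirit of the renormalized transmission coefficient of the integrable Gross--Pitaevskii equation \cite{kl}.

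For $\psi=|\psi|e^{i\theta/2}$, Eq.~(\ref{zs}) reads
\be\label{angle}
\theta'=\mu+Y,\qquad 2(\ln|\psi|)'=X,\qquad X+iY=\sqrt\nu\,ue^{-i\theta}.
\ee
For large $R$, a field of finite energy equals $\rho e^{i\varphi}$ on $|\chi|>R$, with $(\rho-1,\varphi')$ small in $H^1\times L^2$. There $\vartheta=\theta-\varphi$ obeys $\vartheta'=\mu-\varphi'-\sqrt\nu\rho\sin\vartheta$. For $\rho=1$ and $\varphi'=0$ the equilibria are $\sqrt\nu e^{i\vartheta_\pm}=\mp\kappa+i\mu$. Their linearizations $\partial_\chi\mp\kappa$ are isomorphisms $H^1\to L^2$ on $\pm\chi>R$. The implicit function theorem gives unique solutions with $\vartheta-\vartheta_\pm$ small in $H^1$ on these half-lines, depending smoothly on $(\rho-1,\varphi')$.

Continue the corresponding angles $\theta_\pm$ to the whole line by Eq.~(\ref{angle}). Then $r_\pm=X_\pm+iY_\pm\pm\kappa+i\mu$ is square integrable near $\pm\infty$, and
\be\label{r}
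|r_\pm|^2=\nu(|u|^2-1)+2\kappa^2\pm2\kappa X_\pm+2\mu\theta_\pm' .
\ee
With $\Delta=\theta_+-\theta_-$, define
\be\label{D}
D(u)=e^{-S}\sin\frac\Delta2,\qquad S=\frac1{4\kappa}\left[2\mu\Delta+\int_{-\infty}^\chi|r_-|^2+\int_\chi^\infty|r_+|^2\right].
\ee
By Eqs.~(\ref{angle}) and (\ref{r}), $S'=-\frac12(X_++X_-)$ and $(\sin\frac\Delta2)'=S'\sin\frac\Delta2$. So $D$ does not depend on $\chi$. The angle $\Delta$ is defined modulo $2\pi$. We fix a determination for $u=T$ and extend it continuously to fields with small $\dist(u)$. Then $D$ is invariant under translations and phase rotations.

Now let $u$ solve Eq.~(\ref{nf}). For either angle put $\Gamma+i\Pi=\sqrt\nu\,We^{-i\theta}$ and $\Xi=\theta_t-\nu j-\Pi$. The equation gives
\[
(X+iY)_t=(\Gamma+i\Pi)'+iY(\Gamma+i\Pi)-i(\Pi+\Xi)(X+iY).
\]
Since $Y_t=\theta_t'$ and $\nu j'=Y\Gamma-X\Pi$, the imaginary part is $\Xi'=-X\Xi$. But $X_\pm\to\mp\kappa$ at $\pm\infty$, where $\Xi_\pm$ is bounded, so $\Xi_\pm=0$. The real part then gives $X_t=\Gamma'$. Also
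\[
(|u|^2)_t=\left[2\re(\bar uW)-2\mu j+|u'|^2-(1-|u|^2)^2\right]' .
\]
Thus the $t$-derivative of each term in Eq.~(\ref{r}) is the $\chi$-derivative of a flux that vanishes at the relevant infinity. In $S_t$ the intensity fluxes cancel, and the fluxes $2\mu\,\partial_t\theta_\pm$ cancel $2\mu\Delta_t$. This leaves $S_t=-\frac12(\Gamma_++\Gamma_-)$. Finally, $\Delta_t=\Pi_+-\Pi_-$ gives $(\sin\frac\Delta2)_t=S_t\sin\frac\Delta2$. Hence \emph{$D$ is conserved.}

\subsection{Nonlinear stability}
We first compute the variation of $D$. Let $u=T+\epsilon\phi$ with $\phi\in C_c^\infty$. Let $\psi_\pm^u$ solve Eq.~(\ref{zs}) and agree with Eq.~(\ref{jost}) near $\pm\infty$, and call their Wronskian $\Omega(u)$. Integrating Eq.~(\ref{r}) gives, with a constant $C_1\ne0$,
\[
D(u)=C_1\,\Omega(u)\exp\Big(-\frac{\nu}{4\kappa}\int\eta\Big).
\]
From $(\im\psi_+^u\bar\psi_-)'=\epsilon N\im(\phi\,\bar\psi_+^u\bar\psi_-)$ we get $\partial_\epsilon\Omega=-N\langle i\psi_+\psi_-,\phi\rangle$ at $\epsilon=0$. Comparison with Eq.~(\ref{mode}) shows that
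\be\label{grad}
\partial_\epsilon D(T+\epsilon\phi)\big|_{\epsilon=0}=-\tfrac12C_1\langle w,\phi\rangle=-\tfrac12C_1\cQ(v_*,\phi).
\ee

To extend this formula, fix a large $R$. By construction, $D$ is a smooth function of $u|_{[-R,R]}\in H^1$ and $(\rho-1,\varphi')|_{|\chi|>R}\in H^1\times L^2$. These coordinates differ from those of $T$ by $O(d(u))$, because $u$ is bounded and
\[
\eta'=2\re(\bar uv')+2sv_1,\qquad \rho^2\varphi'=\im(\bar uv')-sv_2 .
\]
In particular $\delta D=D(u)-D(T)=O(d(u))$. Suppose that $d_n=d(u_n)\to0$ and that $\hat v_n=(u_n-T)/d_n$ tends locally uniformly to some $\hat v\in\cH$. The increments of the coordinates, divided by $d_n$, then converge weakly to $\hat v$, $\operatorname{sgn}(\chi)\hat v_1$ and $(\hat v_2/T)'$. So the limit of $\delta D_n/d_n$ is a bounded linear functional of $\hat v\in\cH$. By Eq.~(\ref{grad}) and density,
\be\label{limit}
\delta D_n/d_n\to-\tfrac12C_1\cQ(v_*,\hat v).
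\ee

For the energy, direct expansion gives the exact identity (cf.~\cite{gs})
\be\label{E}
2\,\delta E=2[E(u)-E(T)]=\int\left[|v'|^2+\eta^2-2s|v|^2\right]=d(u)^2-3\int s|v|^2 .
\ee
For small $d(u)$, a translation and a phase rotation of size $O(d(u))$ achieve
\be\label{orth}
\langle v,s^2\rangle=\langle v,isT\rangle=0 .
\ee
This follows from the implicit function theorem, since the Jacobian at $T$ is diagonal with entries $\int s^3$ and $-\int sT^2$. The adjustment increases $d$ by at most a constant factor.

Assume $K<0$. We claim that there is a constant $C$ such that, under Eq.~(\ref{orth}) and for $d(u)\le1/C$,
\be\label{coer}
d(u)^2\le C\,\delta E+C^2(\delta D)^2 .
\ee
If not, take $u_n$ violating this with $C=n$. Since $\delta E_n\ge-d_n^2$, we have $\delta D_n/d_n\to0$ and $\limsup\delta E_n/d_n^2\le0$. Along a subsequence, $\hat v_n\to\hat v$ locally uniformly and in $L^2(s\,d\chi)$, while $\hat v_n'\rightharpoonup\hat v'$ and $\eta_n/d_n\rightharpoonup2T\hat v_1$ in $L^2$. Thus $\hat v\in\cH$. Equation (\ref{E}) gives $3\int s|\hat v|^2\ge1$ and $\cQ(\hat v)\le0$, and Eq.~(\ref{limit}) gives $\cQ(v_*,\hat v)=0$. As $\cQ(v_*)=K<0$, property (\ref{one}) forces $\hat v\in\cH_0$. Then $\hat v=0$ by Eq.~(\ref{orth}), a contradiction.

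The right side of Eq.~(\ref{coer}) is conserved, invariant under both symmetries, and $O(d^2)$. Since $\dist(u(t))$ is continuous, \emph{for $\nu>\mu^2$ and $K<0$ every input with small $\dist(u(0))$ satisfies}
\be\label{stab}
\sup_{t\in\mathbb R}\dist(u(t))\le C(\mu,\nu)\,\dist(u(0)).
\ee

\section{Controlling the stability of dark similaritons}
With $K$ given by Eq.~(\ref{K}), evaluated on Eq.~(\ref{mode}) or on the terminating series (\ref{series}), Section 3 proves the following criterion.
\begin{itemize}
\item[(i)] \emph{The dark similariton is spectrally stable if and only if either $\nu>\mu^2$ or $\nu\in\{4,16,36,\dots\}$, and in addition $K\le0$.}
\item[(ii)] \emph{In all other cases it is nonlinearly unstable, in the sense of Eq.~(\ref{growth}).}
\item[(iii)] \emph{If $\nu>\mu^2$ and $K<0$, it is nonlinearly stable in the sense of Eq.~(\ref{stab}), with constants independent of the taper.}
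\end{itemize}
The role of $\mu^2-\nu$ can be read from Eq.~(\ref{disp}). When it is positive, the background carries a wave with $\lambda^2=\mu^2-\nu$ that is stationary in the frame of the dip.

We now evaluate the sign of $K$. For $\mu=0$ and $\nu>0$, the neutral mode is $m=\sech^{\sqrt\nu}\chi$, $w=i\sqrt\nu\,m$, up to a factor. Hence
\be\label{K0}
K(0,\nu)=(1-2\sqrt\nu)\int\sech^{2\sqrt\nu}\chi\,d\chi ,
\ee
which is negative exactly for $\nu>1/4$. This includes the defocusing Sasa--Satsuma equation, for which $(\mu,\nu)=(0,1)$. The functions (\ref{mode}) depend continuously on $(\mu,\nu)$ and decay exponentially, locally uniformly in the parameters. So for every $\nu>1/4$ we have $K<0$ when $|\mu|$ is small.

Next let $0<\mu^2<\nu\le1/4$, so that $N\le1/4$. The function $g=\re\psi_+$ solves $g''=[k^2+N(1-N)s]g$. Thus $J(\chi)=g(\chi)g(-\chi)$ is a positive multiple of the diagonal Green function of $-\partial_\chi^2+k^2+N(1-N)s$. The term $N(1-N)s$ is positive and decays, so the maximum principle gives $0<J<J(\infty)$. Equation (\ref{mode}) now yields
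\[
2Nm-w_2=4N[J(\infty)-J]>0,\qquad m(0)=[\im\psi_+(0)]^2+2J(\infty)-J(0)>0 .
\]
For $\chi>0$ we have $m'=-Tw_2\ge-2NTm$, so the even function $m$ is positive. It follows that $K>(1-4N)\int m^2\ge0$. Together with (i) and Eq.~(\ref{K0}), this proves instability for all $\nu\le1/4$ and all $\mu$, except at the point $(0,1/4)$ where $K=0$.

In terms of the coefficients of Eq.~(\ref{vc}), the condition $\nu>1/4$ is
\be\label{window}
-\frac32<\frac{a_5}{a_4}<-\frac16 .
\ee
The inverse width $\ell$ can be chosen freely through $\beta$, and $\mu=B/(b_3\ell)$. We conclude that \emph{inside the window (\ref{window}) all sufficiently narrow dark similaritons are nonlinearly stable in every taper, while outside its closure all dark similaritons are unstable.} Even inside the window, the broad ones with $\ell\le|B|/(|b_3|\sqrt\nu)$ are unstable unless $\nu=4n^2$.

On these exceptional lines the criterion is algebraic. The Hirota case $\nu=4$ has $m=s$, $w=2is$ and $K=-4$ for all $\mu$. The non-integrable case $\nu=16$, that is $a_5/a_4=-4/3$, has
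\[
m=\mu^2s-9s^2,\qquad w=12\mu Ts+i(2\mu^2s-36s^2),\qquad h=3\mu s,\qquad K=-4\mu^4+108\mu^2-\tfrac{2592}{5}.
\]
It is spectrally unstable exactly when $|2\mu^2-27|<9\sqrt{13/5}$. Spectral stability is thus lost and then regained as the similariton is widened.

The taper decides how much of an instability is seen. For the profile $A=a_0\sech z$ of \cite{kaur}, the whole waveguide corresponds to a $t$-interval of length $2|b_3|\ell^3a_0^2$. By Eq.~(\ref{growth}), a suitable input error of order $\epsilon$ grows to a fixed size inside the waveguide once
\[
a_0^2>\frac{\ln(\delta/\epsilon)}{2\sigma|b_3|\ell^3}.
\]
The dark similariton plotted in \cite{kaur} has $a_4=1$ and $a_5=-1.8$, so $\nu=-12$ and it is unstable for every $\beta$. For the values plotted there the interval is short, about $0.025$, but raising the intensity through $a_0$ reduces the tolerable input error exponentially in $a_0^2$. For bright similaritons, and for dark ones under (iii), $a_0$ can be raised without any loss of relative tolerance.

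\section{Conclusion}
We have determined the spectral stability of the exact dark similaritons of the generalized HNLSE for all coefficients and tapering profiles. Spectral instability always leads to nonlinear instability. For $\nu>\mu^2$ and $K<0$, the conserved quantity (\ref{D}) gives nonlinear stability without integrability or momentum conservation. Bright similaritons are always stable, whereas dark ones require the window (\ref{window}), up to its endpoint $-1/6$, and a suitable width. Taking $A$ constant gives the same results for a uniform fiber. In two borderline situations we have proved spectral stability only: $K=0$, and $K<0$ with $\nu=4n^2\le\mu^2$. Rogue waves and non-decaying perturbations have not been treated. The criterion may help in selecting pulse parameters for tapered amplifiers that carry ultrashort dark pulses.

\end{document}
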